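# Global solutions of the Oldroyd-B system with dissipation of arbitrarily low order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness for the generalized Oldroyd-B system in $\mathbb R^n$, $n\ge2$, for small data in critical Besov spaces. Dissipation of any order in $[0,2]$ suffices, acting on the velocity, on the stress, or on both. This removes the restriction to order at least one in the existing fractional theory. We also show that finite-energy data of arbitrary size in these spaces give global solutions when the elastic modulus is large enough.

## 1. Introduction and results

Let $\Lambda=\sqrt{-\Delta}$ and $K_1,K_2>0$. We study

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+Au+\nabla\Pi=K_1\operatorname{div}\tau,\qquad \operatorname{div}u=0,\\
\partial_t\tau+u\cdot\nabla\tau+B\tau+Q(\tau,\nabla u)=K_2D(u).
\end{cases}\tag{1}
$$

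Here $\tau$ is symmetric, $D$ and $\Omega$ are the symmetric and antisymmetric parts of $\nabla u=(\partial_ku_i)_{ik}$, and
$$Q(\tau,\nabla u)=\tau\Omega-\Omega\tau+b(D\tau+\tau D),\qquad b\in[-1,1].$$
The dissipative operators are $A=a(\Lambda)$ and $B=c(\Lambda)$. We call $(a,c)$ *admissible* if each of $a,c$ is a finite, possibly empty, sum of terms $\nu\lambda^\alpha$ with $\nu>0$ and $0\le\alpha\le2$, and they are not both zero.

### Previous results

**Velocity dissipation only** ($A=\nu\Lambda^\alpha$, $B=0$). For $\alpha=2$, small global solutions were constructed by Zhu [18], and in critical spaces by Chen–Hao [2] and Zhai [15]. Zhai, Dan and Li [16] treated $1<\alpha\le2$, with small
$$u_0\in\dot B^{n/2+1-\alpha}_{2,1},\qquad \tau_0\in\dot B^{n/2+1-\alpha}_{2,1}\cap\dot B^{n/2}_{2,1}.$$
This partly answered a question of Elgindi and Liu [6]. They remarked that $0<\alpha\le1$ needs a new method. The work of Zhao and Wu [17] includes $\alpha=1$. The range $1\le\alpha\le2$ is the one recorded in October 2026 in [3, Table 1].

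**Stress dissipation only** ($A=0$, $B=\nu\Lambda^\alpha$). Constantin, Wu, Zhao and Zhu [4] treated $1\le\alpha\le2$ in Sobolev spaces, and Wu and Zhao [14] did so in critical Besov spaces. See [11] for a recent refinement. Misiołek, Wu and Yu [13] state that order one is the current limit of the theory and that the range corresponding to $0\le\alpha<1$ is open.

**Relaxation and vanishing viscosity.** For $B$ a positive constant, Zi [19] obtained global solutions in $\mathbb R^3$ uniformly in the viscosity, for small analytic data. Analyticity is removed there when $Q$ is dropped.

**Large data.** Particular classes of large data are known; see for example [7]. For the deformation-gradient model on a torus, Jiang and Jiang [8] showed that large elasticity permits large velocities.

### Setting

Let $f_j=\Delta_jf$ be the usual homogeneous dyadic blocks [1], with spectrum in $\{\frac34 2^j\le|\xi|\le\frac83 2^j\}$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_\infty$ for the $L^\infty$ norm. For a weight $w=w(\lambda)$, put
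$$[f]_j=2^{jn/2}\|f_j\|,\qquad |f|_w=\sum_{j\in\mathbb Z}w(2^j)[f]_j .$$
Thus $|f|_{\lambda^s}$ is the norm of $\dot B^{n/2+s}_{2,1}$, and $\|f\|_\infty\lesssim|f|_1$.

Let $w_0=\min(1,1/\lambda)$. **All data and solutions are understood to satisfy $|f|_{w_0}<\infty$ and $f=\sum_jf_j$.** This fixes the realization of the homogeneous spaces. No smallness is imposed on $|f|_{w_0}$, and its low-frequency part is finite for every $f\in L^2$. Velocities are divergence free and stresses are symmetric.

Define
$$d=a+c,\qquad \rho=a+\min(c,\lambda^2/c),\qquad p=\frac\lambda\rho,\qquad q=1+\frac\lambda d,$$
with $\rho=a$ if $c=0$.

A *solution* on $[0,T]$ is a pair $U=(u,\tau)$ such that:

- $u$ is continuous in time for $|\cdot|_p+|\cdot|_{w_0}$, and $\tau$ is continuous for $|\cdot|_q$;
- $\int_0^T|u|_\lambda\,dt<\infty$;
- (1) holds in distributions, with the pressure removed by the Leray projection $\mathbb P$. Fourier multipliers act block by block.

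Set $\gamma=\sqrt{K_1K_2/2}$. The substitution
$$(u,\tau)(t,x)=\big(\gamma u',\tfrac{K_2}2\tau'\big)(\gamma t,x)\tag{2}$$
reduces (1) to $K_1=1$, $K_2=2$, with symbols $a/\gamma$ and $c/\gamma$. It changes $p,q$ only by bounded factors. We use this normalization unless stated otherwise. Finally, set
$$
\mathcal E_T(U)=\sum_j\sup_{t\le T}\big(p(2^j)[u]_j+q(2^j)[\tau]_j\big)
+\int_0^T\Big(|u|_\lambda+|\tau|_c+|\Lambda^{-1}\mathbb P\operatorname{div}\tau|_{\lambda^2/(\lambda+d)}\Big)dt .
$$

### New results

**Theorem 1.** Let $n\ge2$. There are $\delta,C>0$, depending only on $n$ and $b$, with the following property. For every admissible $(a,c)$ and all data with
$$|u_0|_p+|\tau_0|_q\le\delta,$$
system (1) has a unique global solution, and $\mathcal E_\infty(U)\le C(|u_0|_p+|\tau_0|_q)$.

**Corollary 2.** Let $n\ge2$, $\nu,K_1,K_2>0$ and $0\le\alpha\le2$.

**(a)** If $A=\nu\Lambda^\alpha$ and $B=0$, there is a unique global solution whenever
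$$
\frac1\nu\|u_0\|_{\dot B^{n/2+1-\alpha}_{2,1}}
+\frac1\nu\sqrt{\frac{2K_1}{K_2}}\,\|\tau_0\|_{\dot B^{n/2+1-\alpha}_{2,1}}
+\frac2{K_2}\|\tau_0\|_{\dot B^{n/2}_{2,1}}\le\delta .
$$

**(b)** If $B=\nu\Lambda^\alpha$, there is a unique global solution for small
$$u_0\in\dot B^{n/2+1-\alpha}_{2,1}\cap\dot B^{n/2-1+\alpha}_{2,1},\qquad \tau_0\in\dot B^{n/2+1-\alpha}_{2,1}\cap\dot B^{n/2}_{2,1}.$$
The threshold is independent of $A$, and $A=0$ is allowed.

**(c)** Let $\alpha<1$ and $s>n/2+1-\alpha$. Let $(A,B)$ be $(\nu\Lambda^\alpha,0)$ or $(0,\nu\Lambda^\alpha)$, excluding $(n,\alpha)=(2,0)$ in the second case. Then small $H^s$ data give a unique global solution, with $\sup_t\|U(t)\|_{H^s}\le C\|U_0\|_{H^s}$.

Part (a) extends the main theorem of [16] to all $\alpha\in[0,2]$. The bound on $\mathcal E_\infty$ includes the time-integrability conclusions of that theorem. Parts (b) and (c) cover the range left open in [13]; at $(n,\alpha)=(2,0)$ we also need $u_0$ small in $\dot B^0_{2,1}$. For $\alpha=0$, part (b) gives global solutions uniformly in the viscosity, with the full term $Q$ and without analyticity.

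The second theorem removes the smallness of the data. To my knowledge it is new even for $A=-\nu\Delta$, $B=0$.

**Theorem 3.** Fix $n\ge2$, $K_1>0$ and an admissible pair $(a,c)$. Let $u_0,\tau_0\in L^2$ satisfy $|u_0|_p+|\tau_0|_q<\infty$. There is $K_*$, depending on the data and the fixed parameters, such that (1) has a unique global solution for every $K_2\ge K_*$.

The case $A=B=0$ is not covered.

### Method

Below order one, the dissipation cannot compensate for the derivative lost in $Q(\tau_{\rm low},\nabla u_{\rm high})$. We therefore keep this term in the principal part. The matrix of squared shear-wave speeds is symmetric for every $b$, which gives an energy for $u$ and $\mathbb P\operatorname{div}\tau$. The rest of the stress may be undamped. We control it by a $\tau$-dependent correction that cancels its top-order forcing exactly.

Several ingredients are classical. Wave speeds in these models were studied by Joseph, Renardy and Saut [9], and for symbolic symmetrizers see [12]. Cross terms in the energy and effective velocities are used in [4, 16] and go back to the theory of compressible fluids [10]. The use of fast waves for large data follows the idea of the low Mach number limit [5].

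Unless stated otherwise, implicit constants depend only on $n$ and $b$.

## 2. The estimate at one frequency

Fix $\lambda>0$. In this section $a,c,d,\rho,p,q$ denote the values at $\lambda$. A function is *localized* if its spectrum lies in $\{\frac34\lambda\le|\xi|\le\frac83\lambda\}$.

Let $u\in L^1_TW^{1,\infty}$ be divergence free, and put $D_t=\partial_t+u\cdot\nabla$. Let $S\in L^\infty_TW^{1,\infty}$ be a real symmetric matrix field with $\partial_tS\in L^1_TL^\infty$. Write
$$L(S)G=G+G^T-Q(S,G).$$

**Proposition 4.** There is $\delta_0=\delta_0(n,b)>0$ with the following property. Suppose $V\in L^1(0,T)$ and, for almost every $t$,
$$\|S\|_\infty\le\delta_0,\qquad \|\nabla S\|_\infty\le\delta_0d+V,\qquad \|\nabla u\|_\infty+\|D_tS\|_\infty\le V.\tag{3}$$
Let $v,\theta\in W^{1,1}(0,T;L^2)$ be localized, with $\operatorname{div}v=0$ and $\theta$ symmetric, and suppose
$$D_tv+Av-\mathbb P\operatorname{div}\theta=f,\qquad D_t\theta+B\theta-L(S)\nabla v=g.\tag{4}$$
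Put $e=p\|v\|+q\|\theta\|$ and $\phi=\Lambda^{-1}\mathbb P\operatorname{div}\theta$. Then
$$\sup_{[0,T]}e+\int_0^T\Big(\lambda\|v\|+c\|\theta\|+\frac{\lambda^2}{\lambda+d}\|\phi\|\Big)dt\lesssim R,\tag{5}$$
where
$$R=e(0)+\int_0^T\big(Ve+p\|f\|+q\|g\|\big)dt .$$

### 2.1. An elementary symbolic calculus

Fix a radial $\psi\in C_c^\infty(\mathbb R^n\setminus0)$ with $0\le\psi\le1$ and $\psi=1$ on $\{\frac34\le|\xi|\le\frac83\}$. Let $m(S,\xi)$ be a matrix symbol, smooth for $S$ in a fixed closed ball about $0$ and $\xi\ne0$. Assume that $S(t,x)$ stays in this ball, and define
$$T_mh(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\,m(S(t,x),\xi/\lambda)\,\psi(\xi/\lambda)\,\hat h(\xi)\,d\xi .$$

**Lemma 5.** The following $L^2$ bounds hold, with constants depending on finitely many derivatives of the symbols.

1. $\|T_m\|\lesssim1$ and $\|T_m-T_{m(0,\cdot)}\|\lesssim\|S\|_\infty$.
2. $\|T_m^*-T_{m^*}\|\lesssim\lambda^{-1}\|\nabla S\|_\infty$.
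3. $\|T_mT_{m'}h-T_{mm'}h\|\lesssim\lambda^{-1}\|\nabla S\|_\infty\|h\|$ for localized $h$.
4. $\|[D_t,T_m]\|\lesssim\|\nabla u\|_\infty+\|D_tS\|_\infty$.

*Proof.* The kernel of $T_m$ is $\lambda^nk_m(S(x),\lambda(x-y))$, where $k_m(S,\cdot)$ and $\partial_Sk_m(S,\cdot)$ are bounded in the Schwartz class. Young's inequality gives 1.

The kernel of $T_m^*$ is that of $T_{m^*}$ with $S(y)$ in place of $S(x)$. Since $|S(x)-S(y)|\le\|\nabla S\|_\infty|x-y|$, we get 2.

The kernel of $T_mT_{m'}$ is
$$\lambda^{2n}\int k_m(S(x),\lambda(x-y))\,k_{m'}(S(y),\lambda(y-z))\,dy.$$
Replacing $S(y)$ by $S(x)$ costs $O(\lambda^{-1}\|\nabla S\|_\infty)$ in operator norm. It produces $T_{mm'\psi}$, which equals $T_{mm'}$ on localized functions. This proves 3.

Since $\operatorname{div}u=0$, the kernel of $[D_t,T_m]$ is
$$\lambda^n\partial_Sk_m\cdot D_tS(x)+\lambda^{n+1}(u(x)-u(y))\cdot\nabla k_m,$$
with $k_m$ evaluated at $(S(x),\lambda(x-y))$. This gives 4. ∎

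### 2.2. The algebraic structure

Let $\omega=\xi/|\xi|$ and $P=\mathrm{Id}-\omega\otimes\omega$. Define symbols $\pi$, from matrices to vectors, and $\ell$, from vectors to symmetric matrices, by
$$\pi\theta=P\theta\omega,\qquad \ell v=L(S)(Pv\otimes\omega).$$
For $v\perp\omega$, direct computation gives
$$Q(S,v\otimes\omega)\,\omega=\tfrac{1+b}2\big(Sv+(v\cdot S\omega)\omega\big)-\tfrac{1-b}2(\omega\cdot S\omega)\,v .$$
Therefore
$$\pi\ell=MP,\qquad M=\mathrm{Id}-\tfrac{1+b}2PSP+\tfrac{1-b}2(\omega\cdot S\omega)P.\tag{6}$$
The matrix $M$ is **real and symmetric**, and it is invertible for small $S$. For the functions in Proposition 4 we have exactly
$$\phi=T_{i\pi}\theta,\qquad L(S)\nabla v=T_{i\ell}\Lambda v .$$
All operators used below preserve real-valued functions.

### 2.3. Proof of Proposition 4

Let $I=\lambda\int_0^T\|v\|\,dt$. We repeatedly use the following $L^2$ energy estimate. If $z$ is localized, $D_tz+Hz=F$, and $H$ is a scalar multiplier with symbol $\gtrsim\kappa\ge0$ on the spectrum of $z$, then
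$$\sup\|z\|+\kappa\int\|z\|\lesssim\|z(0)\|+\int\|F\|.\tag{7}$$
Since $q\ge1$, this gives
$$\sup\|\theta\|+c\int\|\theta\|\lesssim R+I.\tag{8}$$

We distinguish cases using a constant $\Gamma\ge2$. It is fixed in Cases 1 and 2, where the implicit constants do not depend on it. The number $\delta_0$ is chosen afterwards.

Suppose first that $d>\Gamma\lambda$, so that $q\approx1$. Applying $T_{i\pi}$ to the second equation of (4) gives
$$D_tv+Av-\Lambda\phi=f,\qquad D_t\phi+B\phi+\Lambda v=h,\qquad \int\|h\|\lesssim R+\delta_0I.\tag{9}$$
On localized functions, $\Lambda A^{-1}=(\lambda/a)T_m$ with $m(\xi)=|\xi|a(\lambda)/a(\lambda|\xi|)$. This symbol has uniformly bounded derivatives on $\operatorname{supp}\psi$, for all nonzero admissible $a$. The same holds for $\Lambda B^{-1}$. So Lemma 5 applies to these operators.

**Case 1: $d>\Gamma\lambda$ and $a\ge c$.** Here $\rho\approx d\approx a$ and $p\approx\lambda/a\lesssim\Gamma^{-1}$. The function $z=v-\Lambda A^{-1}\phi$ satisfies
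$$\|D_tz+Az\|\lesssim\|f\|+\frac\lambda a\big(\|h\|+V\|\phi\|+c\|\phi\|+\lambda\|v\|\big).$$
By (7)–(9),
$$p\sup\|z\|+\lambda\int\|z\|\lesssim R+\Gamma^{-2}I.$$
Also $D_t\phi+(B+\Lambda^2A^{-1})\phi=h-\Lambda z$, so
$$\frac{\lambda^2}a\int\|\phi\|\lesssim R+(\delta_0+\Gamma^{-2})I.$$
Since $\lambda\|v\|\lesssim\lambda\|z\|+\lambda^2a^{-1}\|\phi\|$, we obtain $I\lesssim R+(\delta_0+\Gamma^{-2})I$. For large $\Gamma$ and small $\delta_0$ this gives $I\lesssim R$. The preceding bounds and (8) then give (5).

**Case 2: $d>\Gamma\lambda$ and $c>a$.** Here $c\ge\Gamma\lambda/2$, $\rho=a+\lambda^2/c$, and $p\lambda/c\le1$. Put $z=v+\Lambda B^{-1}\phi$ and $H=A+\Lambda^2B^{-1}$. The symbol of $H$ is comparable to $\rho$, and (9) gives
$$\|D_tz+Hz\|\lesssim\|f\|+\frac\lambda c\big(\|h\|+V\|\phi\|+\rho\|\phi\|\big).$$
By (8), $\lambda^2c^{-1}\int\|\phi\|\lesssim\Gamma^{-2}(R+I)$. Hence
$$p\sup\|z\|+\lambda\int\|z\|+\frac{\lambda^2}c\int\|\phi\|\lesssim R+(\delta_0+\Gamma^{-2})I.$$
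The left side controls $I$, and we conclude as in Case 1. Now fix $\Gamma$.

**Case 3: $d\le\Gamma\lambda$.** Here $\Gamma^{-2}d\le\rho\le d$, so $p\approx q\approx\lambda/d$. Put
$$r=\|f\|+\|g\|+V(\|v\|+\|\theta\|)+\delta_0d\|v\|,\qquad y=\|v\|+\|\phi\|.$$
By (3), $\|\nabla S\|_\infty\|v\|\le r$. In equations between functions, $O(r)$ denotes a term of $L^2$ norm $\lesssim r$. Lemma 5 and (6) give
$$D_tv+Av-\Lambda\phi=f,\qquad D_t\phi+B\phi+T_M\Lambda v=O(r).\tag{10}$$

*The wave part.* Let $\Sigma=\frac12(T_M+T_M^*)$ and $E_0=\langle\Sigma v,v\rangle+\|\phi\|^2$. Since $\|\Sigma v-v\|\lesssim\delta_0\|v\|$, we have
$$E_0\approx y^2,\qquad \langle\Sigma v,Av\rangle\gtrsim a\|v\|^2.$$
On localized functions, $\Lambda$ equals the self-adjoint operator $\lambda T_{|\xi|}$. Since $M=M^*$, parts 2 and 3 of Lemma 5 give
$$\langle\Sigma v,\Lambda\phi\rangle=\langle\lambda T_{|\xi|}T_Mv,\phi\rangle+O(ry)=\langle T_M\Lambda v,\phi\rangle+O(ry).$$
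The first-order terms therefore cancel when we differentiate $E_0$. Using part 4 of Lemma 5, we find, for some $\kappa_1>0$,
$$E_0'+\kappa_1\big(a\|v\|^2+c\|\phi\|^2\big)\le Cry.$$
By (10), we also have
$$\frac d{dt}\langle v,\phi\rangle=\langle\Lambda\phi,\phi\rangle-\langle v,T_M\Lambda v\rangle+O\big(d\|v\|\|\phi\|+ry\big).$$
The two inner products on the right are comparable to $\lambda\|\phi\|^2$ and $\lambda\|v\|^2$, respectively. Define
$$E=E_0\mp\kappa_2\frac d\lambda\langle v,\phi\rangle,$$
with the minus sign if $a\ge c$ and the plus sign otherwise. In either case $E_0$ damps one of $v,\phi$ at a rate $\gtrsim d$, and the cross term damps the other. Since $d/\lambda\le\Gamma$, Young's inequality shows that for a small fixed $\kappa_2>0$,
$$E\approx y^2,\qquad E'+\kappa_3\,d\,E\le Cr\sqrt E$$
with $\kappa_3>0$. Thus
$$\sup y+d\int y\lesssim y(0)+\int r.\tag{11}$$

*The rest of the stress.* Set
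$$\sigma=\theta+T_{i\ell M^{-1}}\phi .$$
By (4), (10) and Lemma 5,
$$
\begin{aligned}
D_t\sigma&=-B\theta+\big(T_{i\ell}-T_{i\ell M^{-1}}T_M\big)\Lambda v+O(r+c\|\phi\|)\\
&=-B\theta+O(r+c\|\phi\|).
\end{aligned}
$$
Let $\tilde B$ have symbol $c(|\xi|)\psi(\xi/\lambda)$. It is nonnegative, and $B\theta=\tilde B\theta=\tilde B\sigma+O(c\|\phi\|)$. The $L^2$ estimate for $\sigma$ and (11) now give
$$\sup(\|v\|+\|\theta\|)+d\int y\lesssim\|v(0)\|+\|\theta(0)\|+\int r .$$
Multiplying by $\lambda/d$, we get
$$\sup e+\lambda\int y\lesssim R+\delta_0I.$$
For small $\delta_0$ the last term is absorbed. Together with (8), this proves (5). ∎

## 3. Nonlinear remainders

A positive weight $w$ has *type* $[s_1,s_2]$ if $\lambda^{-s_1}w$ is nondecreasing and $\lambda^{-s_2}w$ is nonincreasing. When $a$ and $c$ are nonzero, each of $a$, $c$ and $\lambda^2/c$ has type $[0,2]$. Sums and minima preserve the type, so $d$ and $\rho$ have type $[0,2]$. Consequently **$p$, $q$ and $w_0$ have type $[-1,1]$.** Note also that $\lambda/d\le\min(p,q)$ and $q\le1+p$.

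Put $S_jh=\sum_{k\le j-5}h_k$. For divergence-free $u$, define
$$\mathcal C_j(u,h)=u\cdot\nabla h_j-\Delta_j(u\cdot\nabla h),\qquad \mathcal R_j(h,u)=Q(S_jh,\nabla u_j)-\Delta_jQ(h,\nabla u).$$
When $h$ is a velocity, the last term of $\mathcal C_j$ is understood as $\Delta_j\mathbb P(u\cdot\nabla h)$. For a sequence $F=(F_j)$, write $|F|_w=\sum_jw(2^j)2^{jn/2}\|F_j\|$.

**Lemma 6.**

1. If $w$ has type $[-2,1]$, then $|\mathcal C(u,h)|_w\lesssim|u|_\lambda|h|_w$.
2. If $w$ has type $[-1,1]$, then $|\mathcal R(h,u)|_w\lesssim\min\big(|u|_\lambda|h|_w,\ |h|_\lambda|u|_w\big)$.
3. If $w$ has type $[-1,0]$, then $|gh|_w\lesssim|g|_1|h|_w$ and $|\mathcal R(h,u)|_w\lesssim|u|_1|h|_{\lambda w}$.
4. If $w$ has type $[-2,0]$, then $|u\cdot\nabla h|_w\lesssim|u|_w|h|_\lambda$.

Moreover,
$$\|\mathcal C_j(u,h)\|+\|\mathcal R_j(h,u)\|\lesssim|u|_\lambda\sum_{k\ge j-4}\|h_k\|+\|\nabla S_jh\|_\infty\sum_{|k-j|\le2}\|u_k\|.\tag{12}$$

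*Proof.* Split $h$ into the blocks with $k\le j-5$, with $|k-j|\le4$, and with $k\ge j+5$. In a product localized by $\Delta_j$, these meet only the blocks $l$ of the other factor with $|l-j|\le2$, $l\le j+5$, and $|l-k|\le2$, respectively.

Two pieces are commutators. The low piece of $\mathcal R_j$ is estimated by $\|[\Delta_j,S_jh]\|\lesssim2^{-j}\|\nabla S_jh\|_\infty$. The middle piece of $\mathcal C_j$ is estimated by part 4 of Lemma 5. In the high piece of a transport term, write $u\cdot\nabla h=\operatorname{div}(h\otimes u)$. Hölder's inequality for the remaining products then gives (12).

For the weighted estimates, use Bernstein's inequality from $L^1$ to $L^2$ on the high pieces. With
$$G_j(f,g)=\sum_{|k-j|\le4}\ \sum_{l\le j+5}[f]_k[g]_l,\qquad H_j^m(f,g)=\sum_{k\ge j+5}\ \sum_{|l-k|\le2}2^{m(j-k)}[f]_k[g]_l,$$
we obtain
$$
\begin{aligned}
{}[gh]_j&\lesssim G_j(g,h)+G_j(h,g)+H^n_j(h,g),\\
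[u\cdot\nabla h]_j&\lesssim G_j(u,\nabla h)+G_j(\nabla h,u)+H^{n+1}_j(h,\nabla u),\\
2^{jn/2}\|\mathcal C_j(u,h)\|&\lesssim G_j(u,\nabla h)+|u|_\lambda\textstyle\sum_{|k-j|\le4}[h]_k+H^{n+1}_j(h,\nabla u),\\
2^{jn/2}\|\mathcal R_j(h,u)\|&\lesssim G_j(u,\nabla h)+G_j(h,\nabla u)+H^n_j(h,\nabla u).
\end{aligned}
$$
Let $w,w'$ have type $[-3,3]$. If $w'$ is nonincreasing, then
$$\sum_jw(2^j)G_j(f,g)\lesssim|f|_{w/w'}|g|_{w'}.$$
The same bound holds for $H_j^m$, with any such $w'$, monotone or not, provided $\lambda^{m-1}w$ is nondecreasing. Indeed, in that case $w(2^j)2^{m(j-k)}\le2^{j-k}w(2^k)$ for $j\le k$. Since $n\ge2$, assertions 1–4 follow by choosing $w'$ among $1$, $1/\lambda$, $w$ and $w/\lambda$. ∎

We record some consequences for a solution of (1). The Cauchy–Schwarz inequality and part 3 give
$$
\begin{gathered}
|u|_1\le|u|_{w_0}+\big(|u|_{w_0}|u|_\lambda\big)^{1/2},\\
|u\cdot\nabla U|_{1/\lambda}+|Q(\tau,\nabla u)|_{1/\lambda}\lesssim|u|_1|U|_1 .
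\end{gathered}\tag{13}
$$
Thus $u\in L^1_TW^{1,\infty}$, and each block $U_j$ lies in $W^{1,1}(0,T;L^2)$. The block solves (4) with
$$\lambda=2^j,\quad S=S_j\tau,\quad f=\mathcal C_j(u,u),\quad g=\mathcal C_j(u,\tau)+\mathcal R_j(\tau,u).\tag{14}$$
To verify (3) we will use
$$
\begin{gathered}
\|S_jh\|_\infty\lesssim\|h\|_\infty,\qquad \|\nabla S_jh\|_\infty\lesssim d(2^j)\,|h|_{\lambda/d},\\
\|D_tS_j\tau\|_\infty\lesssim(1+\|\tau\|_\infty)\|\nabla u\|_\infty+\|B\tau\|_\infty .
\end{gathered}\tag{15}
$$
The second bound holds because $d$ is nondecreasing. For the third, write
$$D_tS_j\tau=[u\cdot\nabla,S_j]\tau+S_j\big(L(\tau)\nabla u-B\tau\big).$$
The commutator has a kernel of the form $2^{j(n+1)}(u(x)-u(y))\cdot\nabla k(2^j(x-y))$ with $k$ Schwartz. Its norm on $L^\infty$ is therefore $\lesssim\|\nabla u\|_\infty$. Finally, $\|B\tau\|_\infty\lesssim|\tau|_c$.

## 4. Approximation and uniqueness

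### 4.1. Smooth approximations

Let $\nu_N\downarrow0$. Replace $a$ by $a+\nu_N\lambda^2$ and the data by $\sum_{|j|\le N}\Delta_jU_0$. The new pair of symbols is admissible. Its weights are at most $p,q$ and converge to them pointwise. Let $\mathcal E^N_T$ be the corresponding functional.

For integers $k>n/2+1$, the usual product and commutator inequalities give
$$\frac d{dt}\|U\|_{H^k}^2+\nu_N\|\nabla u\|_{H^k}^2\le C_{k,N}\big(1+\|\nabla u\|_\infty+\|\tau\|_\infty^2\big)\|U\|_{H^k}^2.$$
The terms containing $k+1$ derivatives of $u$ have been absorbed by the added viscosity. The Friedrichs method therefore gives a local solution $U^N$, continuous in every $H^k$. It can be continued as long as $\mathcal E_T^N(U^N)$ stays bounded.

On compact subintervals of the lifespan, $\mathcal E^N_T(U^N)$ is finite and continuous in $T$. At high frequencies this follows from smoothness. At low frequencies, the quadratic terms are bounded in $L^1$, and the linear part does not increase $\|u_j\|^2+\frac12\|\tau_j\|^2$. Hence $\|U^N_j\|\le C_{N,T}2^{jn/2}$ for $j<-N-1$. This suffices because $p,q=O(1/\lambda)$ as $\lambda\to0$.

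The basic energy estimate also gives
$$\|U^N(t)\|\lesssim\|U^N(0)\|\exp\Big(C\int_0^t\|\nabla u^N\|_\infty\Big).\tag{16}$$

**Lemma 7.** Suppose that for all large $N$ the solution $U^N$ is global, $\mathcal E^N_\infty(U^N)\le M_0$, and $\|S_j\tau^N\|_\infty\le\delta_0$ for all $j,t$. Then (1) has a global solution $U$ with data $U_0$ and $\mathcal E_\infty(U)\le M_0$. It is a distributional limit of a subsequence of $U^N$, and it is the only solution with these data on any interval $[0,T]$.

No smallness of $M_0$ is needed.

### 4.2. Proof of existence in Lemma 7

Fix $T$. The $L^2$ estimate for each velocity block and part 1 of Lemma 6 give
$$|u^N(t)|_{w_0}\le|u_0|_{w_0}+C\int_0^t\big(|\tau^N|_1+|u^N|_\lambda|u^N|_{w_0}\big).$$
So $|u^N|_{w_0}$ is bounded on $[0,T]$, uniformly in $N$. By (13), the quantities
$$|\tau^N|_1,\qquad|u^N|_1,\qquad|\nabla u^N|_1\tag{17}$$
are bounded in $L^\infty(0,T)$, $L^2(0,T)$ and $L^1(0,T)$, respectively. Using (13) again in the linear energy estimate for each block gives
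$$\sup_{t\le T}[U^N]_j\le C[U_0]_j+C_T2^j.\tag{18}$$

For fixed $j$, $U^N_j$ and its spatial derivatives are uniformly bounded, and $\partial_tU^N_j$ is bounded in $L^2_TL^\infty$. For the term $\Delta_j\mathbb P\operatorname{div}(u^N\otimes u^N)$, use that the bound on $|u^N|_{w_0}$ controls $u^N$ in $L^\infty_T(L^2+L^\infty)$. The other nonlinear terms are covered by (13). By Arzelà–Ascoli, along a subsequence every block converges locally uniformly on $[0,\infty)\times\mathbb R^n$.

By (18), the low-frequency tails are uniformly small in $L^\infty$. For the high-frequency tails, use $\sum_{j>J}\|h_j\|\le2^{-Jn/2}|h|_1$ and (17). Hence there is $U=\sum_jU_j$ such that
$$\tau^N\to\tau\ \text{in }L^\infty_TL^2_{\rm loc},\qquad u^N\to u\ \text{in }L^2_TL^2_{\rm loc},\qquad \nabla u^N\to\nabla u\ \text{in }L^1_TL^2_{\rm loc}.$$
The products $u^N\otimes U^N$ and $Q(\tau^N,\nabla u^N)$ converge in $L^1_{\rm loc}$ and are bounded in $L^1_TL^\infty$. We may therefore pass to the limit in the equation for each block.

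Fatou's lemma gives $\mathcal E_\infty(U)\le M_0$, and (18) and $\|S_j\tau\|_\infty\le\delta_0$ persist. By (13), each block is continuous in $L^2$. The summability in $\mathcal E_\infty$ and (18) then give the required continuity of $U$. Here we use that $w_0/p$ is bounded for $\lambda\ge1$.

### 4.3. Proof of uniqueness in Lemma 7

In this subsection constants may depend on $a,c$. Let $U'$ be another solution on $[0,T]$ with the same data, and put $(v,\theta)=U-U'$. Its blocks solve (4), with transport velocity $u$, with $S=S_j\tau$, and with
$$
\begin{aligned}
f_j&=\mathcal C_j(u,v)-\Delta_j\mathbb P(v\cdot\nabla u'),\\
g_j&=\mathcal C_j(u,\theta)+\mathcal R_j(\tau,v)-\Delta_j\big(v\cdot\nabla\tau'+Q(\theta,\nabla u')\big).
\end{aligned}
$$

For $\lambda\ge1$ we have $p/\lambda\approx\lambda^{-s_1}$ and $q/\lambda\approx\lambda^{-s_2}$, for some $s_1\in[0,2]$ and $s_2\in[0,1]$. Set
$$\tilde p=w_0^{s_1},\qquad\tilde q=w_0^{s_2},\qquad Y=|v|_{\tilde p}+|\theta|_{\tilde q},\qquad Z=|v|_1.$$
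Then $Y$ is bounded, $Z$ is integrable, and $\lambda\tilde q\lesssim q$. For each $\eta'>0$,
$$|v|_{\tilde q}\le\eta'Z+C_{\eta'}Y.\tag{19}$$
If $s_2>0$, this holds because $\tilde q\to0$ at infinity. If $s_2=0$, then $d$ is bounded, hence so is $\rho$, and $s_1=0$.

Fix $\eta>0$. By time continuity, a large frequency cutoff splits $\tau=\tau^\flat+\tau^\sharp$ with
$$\sup_{[0,T]}|\tau^\sharp|_q\le\eta,\qquad\sup_{[0,T]}|\tau^\flat|_\lambda\le C_\eta .$$
Split $\tau'$ in the same way. For small $\eta$, (15) shows that (3) holds for all $j$, with
$$V=C_\eta\big(1+|u|_\lambda+|u'|_\lambda+|\tau|_c\big)\in L^1(0,T).$$

Apply Lemma 6. Use part 3 for the terms containing $\tau^\sharp$ or $\tau'^\sharp$, and parts 2 and 4 for those containing $\tau^\flat$ or $\tau'^\flat$. This gives
$$|f|_{\tilde p}+|g|_{\tilde q}\le C(|u|_\lambda+|u'|_\lambda)Y+C\eta Z+C_\eta|v|_{\tilde q}.$$
For $j\ge0$, use (5) divided by $2^j$. For $j<0$, use the plain $L^2$ estimate for (4), in which the coupling terms are bounded by $C\|(v_j,\theta_j)\|$. The part of $Z$ with $j<0$ is at most $Y$. Summing with the factors $2^{jn/2}$, we get
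$$Y(t)+\int_0^tZ\le C\int_0^tVY+C\eta\int_0^tZ+C_\eta\int_0^t|v|_{\tilde q},$$
with $C$ independent of $\eta$. Choose $\eta$ small, and then $\eta'$ small in (19). The integrals of $Z$ are absorbed, and Gronwall's lemma gives $Y=0$. ∎

## 5. Small data

**Proof of Theorem 1.** Let $X_0=|u_0|_p+|\tau_0|_q$ and $\mathcal E=\mathcal E_T^N(U^N)$. Suppose that $\mathcal E\le\delta_1$, where $\delta_1=\delta_1(n,b)$ is small. By (15), condition (3) holds for every $j$, with
$$S=S_j\tau^N,\qquad V=C\big(|u^N|_\lambda+|\tau^N|_c\big),\qquad\int_0^TV\lesssim\mathcal E .$$
Apply Proposition 4 to (14), multiply by $2^{jn/2}$, and sum over $j$. By parts 1 and 2 of Lemma 6, with the regularized weights, the source terms contribute at most $C\mathcal E^2$. Thus
$$\mathcal E\le C_1X_0+C_1\mathcal E^2,$$
where $C_1\ge1$ depends only on $n,b$.

Decrease $\delta_1$ so that $C_1\delta_1\le\frac12$, and take $\delta=\delta_1/(4C_1)$. At $T=0$ we have $\mathcal E\le X_0$. By continuity, $\mathcal E\le2C_1X_0\le\delta_1/2$ throughout the lifespan. So $U^N$ is global, and Lemma 7 completes the proof. ∎

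**Proof of Corollary 2.** In case (a), the normalized weights are $p=\lambda^{1-\alpha}/\nu$ and $q=1+p$. Undoing (2) gives the stated condition. In case (b), for every $A$,
$$p\le\max\big(\lambda^{1-\alpha}/\nu,\ \nu\lambda^{\alpha-1}\big),\qquad q\le1+\lambda^{1-\alpha}/\nu .$$

For (c), constants may depend on all fixed parameters. Since $H^s\subset\dot B^{s'}_{2,1}$ for $0<s'<s$, Theorem 1 applies, and $\mathcal E:=\mathcal E_\infty(U)\lesssim\|U_0\|_{H^s}$. The $L^2$ norm is controlled by (16).

Put $y_j=\sup_t\|U_j\|+d(2^j)\int_0^\infty\|u_j\|\,dt$. For $j\ge-4$ we have $p\approx q\approx\lambda/d\gtrsim1$ at $\lambda=2^j$. Hence $\sum_{j\ge-4}2^{jn/2}y_j\lesssim\mathcal E$. By (5), (12) and (15),
$$y_j\le C\|\Delta_jU_0\|+C\mathcal E^2\mathbf 1_{j\le3}+C\mathcal E\sum_{k\ge\max(0,j-4)}y_k,\qquad j\ge0.$$
The last sum defines a positive operator. It is bounded for the norm $\|(2^{js'}y_j)_{j\ge0}\|_{\ell^2}$ for every $s'>0$.

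For small $\mathcal E$, iterate the inequality. The remainder tends to zero in the norm with $s'=n/2$, and the Neumann series converges in the norm with $s'=s$. Thus $\|(2^{js}y_j)_{j\ge0}\|_{\ell^2}\lesssim\|U_0\|_{H^s}$. ∎

## 6. Large data: proof of Theorem 3

Let $\varepsilon=\gamma^{-1}\le1$. After (2), the symbols are $\varepsilon a,\varepsilon c$ and the data are $(\varepsilon u_0,K_1\varepsilon^2\tau_0)$. We use the approximations of Section 4.1 with symbols $\varepsilon a_N$ and $\varepsilon c$, where $a_N=a+\lambda^2/N$. We omit the index $N$ on solutions. The associated weights $p_\varepsilon,q_\varepsilon$ satisfy
$$p_\varepsilon\le p/\varepsilon,\qquad q_\varepsilon\le q/\varepsilon,\qquad q_\varepsilon\le1+p_\varepsilon.\tag{20}$$

Let $\eta=\eta(n,b)>0$ be chosen below. Pick a real divergence-free $u_*$ with $\hat u_*\in C_c^\infty(\mathbb R^n\setminus0)$ and $|u_0-u_*|_p\le\eta$. Take $N$ so large that the frequency truncation leaves $u_*$ unchanged. The constants $C_*,\kappa_*$ may depend on the data, $u_*$, $a$, $c$ and $K_1$, but not on $\varepsilon$, $N$ or $T$.

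**Step 1: the linear wave.** Let $W=(\bar u,\bar\tau)$ solve the regularized system linearized at zero, with data $(\varepsilon u_*,0)$. With $\lambda=|\xi|$,
$$\hat{\bar u}=\varepsilon y_1\hat u_*,\qquad \hat{\bar\tau}=i\varepsilon y_2(\hat u_*\otimes\omega+\omega\otimes\hat u_*),$$
where
$$y'=\begin{pmatrix}-\varepsilon a_N&-\lambda\\ \lambda&-\varepsilon c\end{pmatrix}y,\qquad y(0)=(1,0).$$
On $\operatorname{supp}\hat u_*$, for small $\varepsilon$, the eigenvalues are
$$-\tfrac\varepsilon2(a_N+c)\pm i\sqrt{\lambda^2-\varepsilon^2(a_N-c)^2/4}=\pm i\lambda+\varepsilon\beta_\pm(\lambda).$$
Here $\operatorname{Re}\beta_\pm\le-2\kappa_*<0$. The functions $\beta_\pm$ and the eigenprojections are smooth in $\lambda$, uniformly in $\varepsilon$ and $N$. Consequently
$$\hat W=\varepsilon\sum_\pm e^{\pm it|\xi|}h_\pm(t,\xi),\qquad\|h_\pm(t)\|_{C^{n+1}}\le C_*e^{-\kappa_*\varepsilon t},$$
with $h_\pm$ supported in a fixed annulus.

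For $h$ supported in such an annulus, the dispersive estimate for the wave equation [1, Chapter 8] gives
$$\|\mathcal F^{-1}(e^{\pm it|\xi|}h)\|_\infty\le C_*(1+t)^{-(n-1)/2}\|\mathcal F^{-1}h\|_{L^1}.$$
The last norm is at most $C_*\|h\|_{C^{n+1}}$. Interpolating with $\|W(t)\|\le C_*\varepsilon e^{-\kappa_*\varepsilon t}$, we get
$$\mu(t):=\|W(t)\|_{L^4}\le C_*\varepsilon(1+t)^{-1/4}e^{-\kappa_*\varepsilon t}.$$
Hence
$$\sup\mu\le C_*\varepsilon,\qquad\int_0^\infty\mu\le C_*\varepsilon^{1/4},\qquad\mathcal E^N_\infty(W)\le C_*.\tag{21}$$
By Bernstein's inequality, $W$, $\nabla W$ and $B\bar\tau$ are bounded in $L^4\cap L^\infty$ by $C_*\mu$.

**Step 2: the equation for the difference.** Put $(v,\theta)=U-W$ and $X=\mathcal E_T^N(v,\theta)$. By (20), $X\le\eta+C_*\varepsilon$ at $T=0$.

Suppose $X\le\delta_1$, with $\delta_1=\delta_1(n,b)$ small. For small $\varepsilon$, (15) and (21) show that (3) holds for every $j$, with $S=S_j\tau$ and
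$$V=C\big(|v|_\lambda+|\theta|_{\varepsilon c}\big)+C_*\mu,\qquad\int_0^TV\le CX+C_*\varepsilon^{1/4}\le1.$$
In particular, (16) gives
$$\|U(t)\|+\|(v,\theta)(t)\|\le C_*\varepsilon.\tag{22}$$

Subtract the equation for $W_j$ from the block equation (14). Then $(v_j,\theta_j)$ solves (4), with transport velocity $u$, with $S=S_j\tau$, and with sources
$$\mathcal C_j(v,v)+\bar f_j,\qquad\mathcal C_j(v,\theta)+\mathcal R_j(\theta,v)+\bar g_j,$$
where
$$
\begin{aligned}
\bar f_j&=\mathcal C_j(\bar u,v)-\Delta_j\mathbb P(u\cdot\nabla\bar u),\\
\bar g_j&=\mathcal C_j(\bar u,\theta)+\mathcal R_j(\bar\tau,v)-\Delta_j\big(u\cdot\nabla\bar\tau+Q(\tau,\nabla\bar u)\big).
\end{aligned}
$$
By Lemma 6, the terms quadratic in $(v,\theta)$ contribute at most $CX^2$ to the summed estimate (5).

**Step 3: the terms containing $W$.** Fix $J\ge0$ so that the spectrum of $W$ lies in $\{|\xi|\le2^{J-10}\}$.

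For $j>J$, only the blocks $|k-j|\le2$ of the other factor contribute. For these blocks $U_k=(v_k,\theta_k)$, and also $S_j\bar\tau=\bar\tau$. The commutator bounds used in Lemma 6 give
$$\|\bar f_j\|\le C_*\mu\sum_{|k-j|\le2}\|v_k\|,\qquad\|\bar g_j\|\le C_*\mu\sum_{|k-j|\le2}\big(\|v_k\|+\|\theta_k\|\big).$$
At these frequencies $q_\varepsilon\le\lambda+p_\varepsilon$. Their total contribution is therefore at most
$$C_*\int_0^T\mu\,\big(|v|_{p_\varepsilon}+|\theta|_{q_\varepsilon}+|v|_\lambda\big)\le C_*\varepsilon^{1/4}X .$$

For $j\le J$, the terms $\bar u\cdot\nabla(v_j,\theta_j)$ and $Q(S_j\bar\tau,\nabla v_j)$ have $L^2$ norm at most $C_*2^j\varepsilon\mu$, by (22). Every other term is $\Delta_j$ or $\Delta_j\mathbb P$ applied to a product with one factor $W$ or $\nabla W$. The other factor may be truncated to $|\xi|\le2^{J+3}$. The product then has $L^{4/3}$ norm at most $C_*\varepsilon\mu$. Bernstein's inequality yields
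$$\|\bar f_j\|+\|\bar g_j\|\le C_*(2^j+2^{jn/4})\varepsilon\mu\le C_*2^{j/2}\varepsilon\mu .$$
By (20), $p_\varepsilon+q_\varepsilon\le C_*\varepsilon^{-1}2^{-j}$ at these frequencies. Their total contribution is at most
$$C_*\sum_{j\le J}2^{j(n-1)/2}\int_0^T\mu\le C_*\varepsilon^{1/4}.$$

**Step 4: conclusion.** Summing (5), we have shown that $X\le\delta_1$ implies
$$X\le C_2(\eta+X^2)+C_*\varepsilon^{1/4},$$
where $C_2\ge1$ depends only on $n,b$. Choose $\delta_1\le1/(4C_2)$ and $\eta=\delta_1/(8C_2)$. This fixes $u_*$, and hence $C_*$.

For all sufficiently small $\varepsilon$, the inequality improves $X\le\delta_1$ to $X\le\delta_1/2$. By continuity, $X\le\delta_1$ throughout the lifespan. With (21), the approximations are therefore global and satisfy
$$\mathcal E^N_\infty(U^N)\le\delta_1+C_*,\qquad\|S_j\tau^N\|_\infty\le\delta_0.$$
Lemma 7 gives a unique global solution. Since $\varepsilon=\sqrt{2/(K_1K_2)}$, this proves the theorem for all sufficiently large $K_2$. ∎
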